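\documentclass[10pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{parn}{}[section]

\newcommand{\GA}{\mathrm{GA}_{2}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Non-exponential automorphisms of affine planes over rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of the affine plane over an integral domain $R$ is generated by its algebraic elements only when $R$ is a field: otherwise the quotient by the subgroup they generate is free of infinite rank. In particular, the exponential generators conjecture fails for the plane over $\C[z]$. Over a principal ideal domain, we show that all automorphisms are obtained from tame ones by iterating the rescaling which produces Nagata's example. We also prove that the neutral component of the automorphism group of the Russell cubic is not generated by algebraic subgroups.
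\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be an integral domain and let $\GA(R)$ be the group of $R$-automorphisms of $\A_{R}^{2}=\mathrm{Spec}(R[x,y])$. An element of this group is called \emph{tame} if it is a product of linear automorphisms and of \emph{elementary} ones $(x+p(y),y)$ and $(x,y+p(x))$. We call it \emph{algebraic} if the degrees in $x,y$ of its iterates are bounded. Affine and triangular automorphisms are algebraic. So are automorphisms of finite order, locally finite automorphisms and, when $R\supset\mathbb{Q}$, exponentials of locally nilpotent $R$-derivations.

Over a field every automorphism is tame, by the theorem of Jung and van der Kulk \cite{Jung,vdK}. Nagata \cite{Nag} showed that this fails over every other domain. For $R=\C[z]$, his example
\[
\bigl(x+z\Delta,\;y-2x\Delta-z\Delta^{2}\bigr),\qquad\Delta=zy+x^{2},
\]
is not even tame as an automorphism of $\A_{\C}^{3}$ \cite{SU}. This leaves the problem of generating $\GA(R)$, already for $R=\C[z]$ or $\Z$. Nagata's example is an exponential, and the \emph{exponential generators conjecture} \cite[\S 2.1]{vdE} proposes that affine automorphisms and exponentials generate $\Aut(\A_{\C}^{n})$. A weaker proposal, considered by Furter and Maubach \cite{FM}, allows all locally finite automorphisms as generators. The group $\GA(\C[z])$ is the first test of these ideas beyond the plane over a field, and to our knowledge it was not known whether it is generated by such elements. We show that it is not, and that the same happens over every domain other than a field.

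\begin{thm}\label{thm:Free}
Let $R$ be an integral domain which is not a field, and let $N(R)$ be the normal subgroup of $\GA(R)$ generated by the algebraic automorphisms. Then $\GA(R)/N(R)$ is a free group of infinite rank. For $R=\C[z]$ its rank is the cardinality of $\C$, and the automorphism $(f,g)$ defined by
\[
h=z^{2}y+x^{2},\qquad f=x+zh^{2},\qquad g=z^{-2}(h-f^{2}+2zf^{5})
\]
does not belong to $N(\C[z])$.
\end{thm}

\noindent For $R=\C[z]$, the statement concerns factorizations into automorphisms fixing $z$. It does not decide the conjecture for the whole group $\Aut(\A_{\C}^{3})$.

Over a principal ideal domain, another feature of Nagata's example does account for all automorphisms. For a prime element $\pi\in R$, put $\mu_{\pi}=(x,\pi y)$. Nagata's automorphism is $\mu_{z}^{-1}\varphi\mu_{z}$, where $\varphi=(x,y-x^{2})\circ(x+zy,y)\circ(x,y+x^{2})$ is tame. So we let $G_{0}$ be the tame subgroup of $\GA(R)$. We let $G_{k+1}$ be the subgroup generated by $G_{k}$ and by all those $\mu_{\pi}^{-1}\varphi\mu_{\pi}$, with $\varphi\in G_{k}$ and $\pi$ prime, whose coefficients lie in $R$.

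\begin{thm}\label{thm:Gen}
Let $R$ be a principal ideal domain which is not a field. Then $\GA(R)=\bigcup_{k\geq0}G_{k}$. For no $k$ is $\GA(R)$ generated by $G_{k}$ and the algebraic automorphisms.
\end{thm}

The obstruction behind Theorem \ref{thm:Free} also applies to the full automorphism group of the Russell cubic, the smooth contractible threefold $X=\{z^{2}t+z+x^{2}+y^{3}=0\}\subset\A_{\C}^{4}$. We write $\Aut^{\circ}(X)$ for the group of automorphisms which can be joined to the identity by a connected algebraic family.

\begin{thm}\label{thm:Russell}
There is a homomorphism from $\Aut(X)$ to a free group which is trivial on every algebraic subgroup and maps $\Aut^{\circ}(X)$ onto a free group of uncountable rank. In particular, $\Aut^{\circ}(X)$ is not generated by algebraic subgroups.
\end{thm}

Earlier work on $\GA(R)$ has mostly compared it with its tame subgroup, see Wright \cite{Wri} and Drensky and Yu \cite{DY}. Berson, van den Essen and Wright \cite{BEW} proved that for regular $R$ all its elements become tame after adding variables. So for such rings the phenomenon of Theorem \ref{thm:Free} disappears on a suitable cylinder. The automorphisms we use are not new: their first components belong to the class of variables studied by Edo and V\'en\'ereau \cite{EV}. The closest precedent for Theorem \ref{thm:Free} is linear. Grunewald, Mennicke and Vaserstein \cite{GMV} found free quotients of $\mathrm{SL}_{2}(\Z[x])$ and $\mathrm{SL}_{2}(k[x,y])$ killing the unipotent matrices, and Krsti\'c and McCool \cite{KM} treated $\mathrm{SL}_{2}(R[x])$. We borrow from that setting the idea of letting the group over $R$ act on a tree attached to its fraction field. Affine surfaces whose automorphism groups are far from being generated by algebraic subgroups were constructed by Blanc and Dubouloz \cite{BD}. In Theorem \ref{thm:Russell} the failure occurs inside the neutral component.

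Section one recalls the tree of the affine plane and the homomorphisms obtained by counting its edges. In section two we construct all automorphisms over a principal ideal domain by rescaling, and then single out an explicit family defined over any domain. In the last section we show that the paths associated with this family cross pairwise inequivalent edges, which completes the proofs of the three theorems.

\section{Preliminaries on plane automorphisms and their tree}

\subsection{Automorphisms over a domain and over a field}

\begin{parn}\label{par:Keller}
Throughout, $R$ is an integral domain with fraction field $K$. Endomorphisms of the plane are written as pairs $\varphi=(\varphi_{1},\varphi_{2})$ of polynomials and composed as maps, and $\varphi^{*}$ denotes the comorphism. A \emph{coordinate} of $R[x,y]$ is a component of an element of $\GA(R)$. The two partial derivatives of a coordinate at the origin generate the unit ideal of $R$.

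The Jacobian determinant of an element $\varphi\in\GA(K)$ is a nonzero constant. If $\varphi$ has coefficients in $R$ and $\Jac(\varphi)\in R^{*}$, then $\varphi\in\GA(R)$. Indeed, after a translation we may assume that $\varphi(0)=0$. The formal inverse of $\varphi$ then has coefficients in $R$, and it coincides with the polynomial inverse over $K$.
\end{parn}

\begin{parn}\label{par:JvdK}
We use the Jung--van der Kulk theorem in the following forms, which hold over every field $\kappa$ (see \cite{vdK,Nag} and \cite[\S 5.1]{vdE}).

a) If $(f,g)\in\GA(\kappa)$, $\deg f\geq\deg g$ and $\deg f>1$, then $\deg(f-cg^{r})<\deg f$ for some $c\in\kappa$ and $r\geq1$.

b) The group $\GA(\kappa)$ is the amalgamated product of its affine and triangular subgroups over their intersection.

c) Every element of $\GA(\kappa)$ has the form $(x,cy)\circ\theta_{1}\circ\cdots\circ\theta_{r}$, with $c\in\kappa^{*}$ and the $\theta_{i}$ elementary.

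If the automorphism in c) fixes the origin, then the $\theta_{i}$ can be chosen to fix it too. This follows by inserting translations $\tau_{a}$ between the factors, since $\tau_{\theta(a)}^{-1}\theta\tau_{a}$ is elementary and fixes the origin whenever $\theta$ is elementary.
\end{parn}

\subsection{Counting edges}

\begin{parn}\label{par:Tree}
For $(f,g)\in\GA(K)$, we call the subspaces
\[
\langle f,g\rangle=K+Kf+Kg\qquad\text{and}\qquad\langle f\rangle=K+Kf
\]
of $K[x,y]$ a \emph{frame} and a \emph{line} respectively. Let $\mathcal{T}$ be the bipartite graph whose vertices are the frames and the lines, and whose edges are the pairs $(L,V)$ of a line $L$ contained in a frame $V$. The $K$-automorphisms of $K[x,y]$ act transitively on the edges. The stabilizers of $V_{0}=\langle x,y\rangle$ and of $\langle x\rangle$ are the affine and the triangular subgroup. By \S\ref{par:JvdK} b) and \cite[I.4.1]{Ser}, $\mathcal{T}$ is therefore a tree. By \S\ref{par:JvdK} a), its distance function satisfies
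\begin{equation}\label{eq:dist}
d(V_{0},\langle f,g\rangle)\leq2(\deg f+\deg g).
\end{equation}
Every ring automorphism $\sigma$ of $R[x,y]$ with $\sigma(R)=R$ extends to a semilinear automorphism of $K[x,y]$. It thus acts on $\mathcal{T}$, sending frames to frames and lines to lines.
\end{parn}

\begin{parn}\label{par:Word}
Let $\Gamma$ be a group of such ring automorphisms, and let $F_{\Gamma}$ be the free group on the set of $\Gamma$-orbits $[E]$ of edges of $\mathcal{T}$. To a walk in $\mathcal{T}$ we associate the ordered product of the letters $[E]^{\pm1}$ of its edges, with exponent $+1$ when $E$ is crossed from its line to its frame and $-1$ otherwise. Since $\mathcal{T}$ is a tree, this element of $F_{\Gamma}$ depends only on the endpoints of the walk. It is unchanged when the walk is moved by an element of $\Gamma$.

Let $\omega(\sigma)$ be the element associated with a walk from $V_{0}$ to $\sigma V_{0}$. Walking from $V_{0}$ to $\sigma\sigma'V_{0}$ through $\sigma V_{0}$ shows that $\omega:\Gamma\rightarrow F_{\Gamma}$ is a homomorphism. For an edge $E$, we denote by $\ell_{E}:\Gamma\rightarrow\Z$ the homomorphism giving the sum of the exponents of $[E]$ in $\omega(\sigma)$.
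\end{parn}

\begin{lem}\label{lem:Alg}
a) If $\sigma\in\Gamma$ and the degrees in $x,y$ of $\sigma^{n}(x)$ and $\sigma^{n}(y)$, $n\geq0$, are bounded, then $\omega(\sigma)=1$.

b) The group $\GA(R)/N(R)$ is free.
\end{lem}

\begin{proof}
Under the hypothesis of a), the distances $d(V_{0},\sigma^{n}V_{0})$ are bounded by \eqref{eq:dist}. Hence so are the lengths of the words $\omega(\sigma)^{n}$. In a free group this forces $\omega(\sigma)=1$.

For b), let $\Gamma=\Aut_{R}(R[x,y])$, which is anti-isomorphic to $\GA(R)$. An algebraic element has a bounded orbit in $\mathcal{T}$ by \eqref{eq:dist}. Since it inverts no edge, it fixes a vertex \cite[I.4.3]{Ser}. Conversely, an element fixing a vertex is conjugate over $K$ to an affine or a triangular automorphism, so it is algebraic. Thus $N(R)$ corresponds to the subgroup of $\Gamma$ generated by the vertex stabilizers. For a group acting without inversion on a tree, the quotient by this subgroup is the fundamental group of the quotient graph \cite[I.5.4]{Ser}, and so is free.
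\end{proof}

\section{Construction of plane automorphisms over a domain}

We first prove the generation statement of Theorem \ref{thm:Gen}. We then define the automorphisms on which the homomorphisms $\ell_{E}$ will be evaluated.

\subsection{Rescaling tame automorphisms}

\begin{parn}\label{par:Monoid}
In this subsection $R$ is a principal ideal domain. For a prime element $\pi$, we put
\[
\mu_{\pi}=(x,\pi y),\qquad\nu_{\pi}=(\pi x,y),\qquad\lambda_{\pi}=\mu_{\pi}\nu_{\pi}=(\pi x,\pi y).
\]
For $\varphi\in\GA(R)$, the conjugate
\[
\mu_{\pi}^{-1}\varphi\mu_{\pi}=\bigl(\varphi_{1}(x,\pi y),\;\pi^{-1}\varphi_{2}(x,\pi y)\bigr)
\]
has coefficients in $R$ if and only if $\pi$ divides $\varphi_{2}(x,0)$. In that case it lies in $\GA(R)$ by \S\ref{par:Keller}.

Put $G=\bigcup_{k}G_{k}$. If $\varphi\in G$ and $\pi$ divides $\varphi_{2}(x,0)$, then $\mu_{\pi}^{-1}\varphi\mu_{\pi}\in G$ by definition. Since $G$ contains $(y,x)$, we also have $\nu_{\pi}^{-1}\varphi\nu_{\pi}\in G$ whenever $\varphi\in G$ and $\pi$ divides $\varphi_{1}(0,y)$.

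Let $M$ be the monoid of endomorphisms of $\A_{R}^{2}$ generated by $G$ and all the $\mu_{\pi}$. It contains $(ax,by)$ for all nonzero $a,b\in R$. An element of $M$ with invertible Jacobian involves no factor $\mu_{\pi}$, and so belongs to $G$.
\end{parn}

\begin{parn}\label{par:Approx}
Let $\varphi\in\GA(R)$, let $\pi$ be prime and let $\rho\in R$ be prime to $\pi$. Apply \S\ref{par:JvdK} c) over the field $R/\pi R$ and lift the inverses of the elementary factors by the Chinese remainder theorem. This gives a product $\theta$ of elementary automorphisms over $R$, all of whose defining polynomials are divisible by $\rho$, such that
\[
\varphi\theta\equiv(x,cy)\pmod\pi
\]
for some $c\in R$ prime to $\pi$. If $\varphi$ fixes the origin, we may require each factor of $\theta$ to fix it.
\end{parn}

\begin{lem}\label{lem:Homothety}
If $\varphi\in G$ fixes the origin, then $\lambda_{\pi}^{-1}\varphi\lambda_{\pi}\in G$ for every prime $\pi$.
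\end{lem}

\begin{proof}
Choose $\theta$ as in \S\ref{par:Approx}, with $\rho=1$ and with factors fixing the origin. Write $\varphi\theta=(x+\pi a,\,cy+\pi b)$, where $a,b\in R[x,y]$. Then
\[
\mu_{\pi}^{-1}\varphi\theta\mu_{\pi}=\bigl(x+\pi a(x,\pi y),\;cy+b(x,\pi y)\bigr)
\]
belongs to $G$. Its first component is divisible by $\pi$ at $x=0$, so its conjugate $\lambda_{\pi}^{-1}\varphi\theta\lambda_{\pi}$ by $\nu_{\pi}$ belongs to $G$ as well. Conjugation by $\lambda_{\pi}$ replaces the defining polynomial $p(T)$ of an elementary automorphism by $\pi^{-1}p(\pi T)$, which has coefficients in $R$ when $p(0)=0$. Hence $\lambda_{\pi}^{-1}\theta\lambda_{\pi}$ is tame, and the assertion follows.
\end{proof}

\begin{lem}\label{lem:Division}
Let $m=(m_{1},m_{2})\in M$ and let $\pi$ be prime. If $\pi$ divides $m_{2}$, then $\mu_{\pi}^{-1}m\in M$. If $\pi$ divides $m_{1}$, then $\nu_{\pi}^{-1}m\in M$.
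\end{lem}

\begin{proof}
We prove both assertions by induction on the number of prime factors of $\Jac(m)$, counted with multiplicities. Composition with $(y,x)$ exchanges them, so we may assume that $\pi$ divides $m_{2}$. Then $\pi$ divides $\Jac(m)$. We can therefore write $m=\varphi\mu_{\rho}n$ with $\varphi\in G$, $\rho$ prime and $n\in M$, and $\Jac(n)$ has fewer prime factors than $\Jac(m)$.

Suppose first that $\rho$ is not associated with $\pi$, and choose $\theta$ as in \S\ref{par:Approx}. Conjugation by $\mu_{\rho}$ turns the factors $(x,y+p(x))$ and $(x+p(y),y)$ of $\theta$ into $(x,y+\rho^{-1}p(x))$ and $(x+p(\rho y),y)$. So $\theta'=\mu_{\rho}^{-1}\theta\mu_{\rho}$ is tame over $R$, and
\[
m=(\varphi\theta)\,\mu_{\rho}\,n',\qquad\text{where } n'=\theta'^{-1}n\in M.
\]
Modulo $\pi$ we have $m_{2}\equiv c\rho n'_{2}$. Thus $\pi$ divides $n'_{2}$, and $\mu_{\pi}^{-1}n'\in M$ by induction. It follows that
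\[
\mu_{\pi}^{-1}m=(\mu_{\pi}^{-1}\varphi\theta\mu_{\pi})\,\mu_{\rho}\,(\mu_{\pi}^{-1}n')\in M.
\]

Suppose now that $\rho$ is associated with $\pi$. Absorbing a unit into $\varphi$, we may take $\rho=\pi$. If $\pi$ divides $\varphi_{2}(x,0)$, then $\mu_{\pi}^{-1}m=(\mu_{\pi}^{-1}\varphi\mu_{\pi})n\in M$ and we are done.

Otherwise, the congruence $\varphi_{2}(n_{1},0)\equiv m_{2}\equiv0$ shows that the class of $n_{1}$ in $(R/\pi R)[x,y]$ is algebraic over $R/\pi R$, hence constant. Choose $a\in R$ with $n_{1}\equiv a$, and let $\tau=(x+a,y)$. By induction, $\tau^{-1}n=\nu_{\pi}n''$ for some $n''\in M$. As $\tau$ commutes with $\mu_{\pi}$, we get $m=\varphi\tau\lambda_{\pi}n''$. Write $\varphi\tau=\tau'\varphi'$, where $\tau'=(x+b_{1},y+b_{2})$ and $\varphi'\in G$ fixes the origin. Then
\[
m=\tau'\lambda_{\pi}\,(\lambda_{\pi}^{-1}\varphi'\lambda_{\pi})\,n'',
\]
and the factor in parentheses lies in $G$ by Lemma \ref{lem:Homothety}. This formula gives $m_{2}\equiv b_{2}$ modulo $\pi$, so $\pi$ divides $b_{2}$. Consequently $\mu_{\pi}^{-1}\tau'\lambda_{\pi}=(\pi x+b_{1},\,y+\pi^{-1}b_{2})$ belongs to $M$, and so does $\mu_{\pi}^{-1}m$.
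\end{proof}

\begin{parn}\label{par:Generation}
We can now show that $G=\GA(R)$. Every triangular map
\[
(ax,\,by+p(x))=(ax,y)\circ(x,y+p(x))\circ(x,by)
\]
with $a,b\in R\setminus\{0\}$ and $p\in R[x]$ belongs to $M$. The same holds with the roles of $x$ and $y$ exchanged.

We claim that for every $\gamma\in\GA(K)$ there is a nonzero $c\in R$ such that $c\gamma=(c\gamma_{1},c\gamma_{2})\in M$. Write $\gamma$ as a product of triangular automorphisms of either kind over $K$, and argue by induction on their number. Suppose that $\gamma=\theta\gamma'$ with $\theta$ triangular and $c'\gamma'\in M$. Then $c\gamma=\theta''\circ(c'\gamma')$, where $\theta''=c\,\theta(x/c',y/c')$ is triangular. For a suitable $c$, the coefficients of $\theta''$ lie in $R$. This proves the claim.

Now let $\gamma\in\GA(R)$. Lemma \ref{lem:Division} allows us to remove the prime factors of $c$ one at a time from both components of $c\gamma$ without leaving $M$. So $\gamma\in M$. Its Jacobian is invertible, whence $\gamma\in G$. This is the first assertion of Theorem \ref{thm:Gen}.
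\end{parn}

\subsection{A family of test automorphisms}

\begin{parn}\label{par:Family}
Let $R$ again be any integral domain which is not a field. We fix a nonzero non-invertible element $\eps\in R$, a maximal ideal $\m$ containing $\eps$, and an integer $e\in\{2,3\}$ which does not belong to $\m$. We put
\[
h=\eps^{2}y+x^{e}.
\]
For $Q\in R[T]$ with $Q(0)=0$, we let
\[
x_{Q}=x+\eps Q(h)\qquad\text{and}\qquad P_{Q}(T)=T^{e}-e\eps\,T^{e-1}Q(T^{e}).
\]
Modulo $\eps^{2}$ we have $h\equiv x^{e}$, $\eps x_{Q}\equiv\eps x$ and $x_{Q}^{e}\equiv x^{e}+e\eps x^{e-1}Q(x^{e})$. Hence $P_{Q}(x_{Q})\equiv h$, and there is a unique $y_{Q}\in R[x,y]$ such that
\begin{equation}\label{eq:h}
h=\eps^{2}y_{Q}+P_{Q}(x_{Q}).
\end{equation}
The successive substitutions
\[
(x,y)\longmapsto(x,h)\longmapsto(x_{Q},h)\longmapsto(x_{Q},y_{Q})
\]
are triangular automorphisms over $K$, with Jacobians $\eps^{2}$, $1$ and $\eps^{-2}$. By \S\ref{par:Keller}, $\gamma_{Q}=(x_{Q},y_{Q})$ belongs to $\GA(R)$. The automorphism displayed in Theorem \ref{thm:Free} is the case $\eps=z$, $e=2$, $Q=T^{2}$.
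\end{parn}

\begin{parn}
These substitutions describe a walk in $\mathcal{T}$ from $V_{0}$ to $\gamma_{Q}^{*}V_{0}$, with consecutive vertices
\begin{equation}\label{eq:walk}
\langle x,y\rangle,\quad\langle x\rangle,\quad\langle x,h\rangle,\quad\langle h\rangle,\quad\langle x_{Q},h\rangle,\quad\langle x_{Q}\rangle,\quad\langle x_{Q},y_{Q}\rangle.
\end{equation}
We let $E_{Q}$ be the edge $(\langle h\rangle,\langle x_{Q},h\rangle)$. The two middle edges of \eqref{eq:walk} are $E_{0}$, crossed with exponent $-1$, and $E_{Q}$, crossed with exponent $+1$.

We will need the equality
\begin{equation}\label{eq:lattice}
\langle x_{Q},h\rangle\cap R[x,y]=R+Rx_{Q}+Rh.
\end{equation}
To see it, use \eqref{eq:h} to expand $ax_{Q}+bh+c$, where $a,b,c\in K$, in the coordinates $x_{Q},y_{Q}$. Since $P_{Q}$ is the sum of $T^{e}$ and of terms of higher degree, the coefficients of $1$, $x_{Q}$ and $x_{Q}^{e}$ are $c$, $a$ and $b$.
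\end{parn}

\section{Free quotients}

\noindent It remains to show that the two middle edges of \eqref{eq:walk} do not cancel in the quotient graph. We keep the notation of \S\ref{par:Family}, and we write $Q^{\sigma}$ for the polynomial obtained by applying $\sigma$ to the coefficients of $Q$.

\begin{prop}\label{prop:Edges}
Let $\sigma$ be a ring automorphism of $R[x,y]$ such that $\sigma(R)=R$ and $\sigma(\eps R)=\eps R$.

a) The line $\sigma\langle x\rangle$ is different from $\langle h\rangle$.

b) If $\sigma E_{Q}=E_{Q'}$, then there exist $a,u,\alpha\in R\setminus\m$ and $\beta\in R$ such that the reduction modulo $\m$ of
\[
S(T)=a\,Q'(T)-u\,Q^{\sigma}(\alpha T+\beta)
\]
is zero or has degree less than $e$.
\end{prop}

\noindent We postpone the proof and deduce the theorems first.

\begin{parn}
Let $\Gamma$ be a group of automorphisms satisfying the hypotheses of the Proposition, and suppose that $\gamma_{Q}^{*}\in\Gamma$. The lines $\langle x\rangle$ and $\langle x_{Q}\rangle$ lie in the same $\Gamma$-orbit, which does not contain $\langle h\rangle$ by a). So none of the four outer edges of \eqref{eq:walk} is in the orbit of an edge $E_{Q'}$. Whenever $[E_{Q'}]\neq[E_{0}]$, we therefore have
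\begin{equation}\label{eq:count}
\ell_{E_{Q'}}(\gamma_{Q}^{*})=\begin{cases}
1 & \text{if }[E_{Q}]=[E_{Q'}],\\
0 & \text{otherwise.}
\end{cases}
\end{equation}
\end{parn}

\begin{parn}\label{par:ProofFree}
\emph{Proof of Theorem \ref{thm:Free}.} Take $\Gamma=\Aut_{R}(R[x,y])$. If $Q$ and $Q'$ are distinct members of the list $0,T^{e},T^{e+1},\ldots$, then every polynomial $S$ as in b) has degree at least $e$ modulo $\m$. The corresponding edges thus lie in pairwise distinct orbits. By \eqref{eq:count},
\[
\ell_{E_{T^{i}}}(\gamma_{T^{j}}^{*})=\delta_{ij}\qquad\text{for all }i,j\geq e.
\]
These homomorphisms vanish on algebraic elements by Lemma \ref{lem:Alg} a). So the classes of the $\gamma_{T^{j}}$, $j\geq e$, are linearly independent in the abelianization of $\GA(R)/N(R)$. This group is free by Lemma \ref{lem:Alg} b), and its rank is therefore infinite. In particular $\gamma_{T^{e}}\notin N(R)$, which covers the explicit example.

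Now let $R=\C[z]$ and $e=2$, let $\eps$ be a positive power of $z$, and consider
\[
Q_{c}=T^{6}+T^{4}+T^{3}+cT^{2},\qquad c\in\C.
\]
By b), no $E_{Q_{c}}$ is in the orbit of $E_{0}$. Suppose that $\sigma E_{Q_{c}}=E_{Q_{c'}}$ for a $\C$-linear $\sigma$ as in the Proposition. Reduction modulo $z$ gives $a,u,\alpha\in\C^{*}$ and $\beta\in\C$ such that $aQ_{c'}(T)-uQ_{c}(\alpha T+\beta)$ has degree at most $1$. The coefficient of $T^{5}$ gives $\beta=0$. Those of $T^{4}$ and $T^{3}$ then give $a=u\alpha^{4}=u\alpha^{3}$, so that $\alpha=1$ and $a=u$. That of $T^{2}$ gives $c=c'$.

As above, the $\gamma_{Q_{c}}$, $c\in\C$, are then linearly independent in the abelianization of $\GA(\C[z])/N(\C[z])$. Since $\GA(\C[z])$ has the cardinality of $\C$, this determines the rank. \qed
\end{parn}

\begin{parn}
\emph{End of the proof of Theorem \ref{thm:Gen}.} Let $R$ be a principal ideal domain and let $\Gamma=\Aut_{R}(R[x,y])$. For a frame $V$, the constants $\Jac(f,g)$ with $f,g\in V\cap R[x,y]$ generate a nonzero ideal of $R$. Let $|V|$ be the number of prime factors of a generator, counted with multiplicities. This function is $\Gamma$-invariant, and $|V_{0}|=0$. The map $\mu_{\pi}^{*}$ sends $R[x,y]$ into itself and multiplies these Jacobians by $\pi$, so $|\mu_{\pi}^{*}V|\leq|V|+1$.

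We claim that for $\varphi\in G_{k}$, the frames $V_{0}$ and $\varphi^{*}V_{0}$ are joined by a walk all of whose frames satisfy $|V|\leq k$. The automorphisms with this property form a group, by $\Gamma$-invariance. For $k=0$ this group contains the linear and the elementary automorphisms. If $\varphi$ has the property for $k$, apply $\mu_{\pi}^{*}$, which fixes $V_{0}$, to the walk. We obtain a walk from $V_{0}$ to $(\mu_{\pi}^{-1}\varphi\mu_{\pi})^{*}V_{0}$ whose frames satisfy $|V|\leq k+1$. The claim follows by induction.

Fix $k\geq1$ and a prime $\pi$, and take $\eps=\pi^{k}$ and $Q=T^{e}$. By \eqref{eq:lattice} we have $|\langle x_{Q},h\rangle|=2k>k$. So the walks in the claim cross no edge in the orbit of $E_{Q}$. Thus $\ell_{E_{Q}}$ vanishes on the comorphisms of the elements of $G_{k}$, as well as on those of algebraic automorphisms, whereas $\ell_{E_{Q}}(\gamma_{Q}^{*})=1$. Together with \S\ref{par:Generation}, this proves the theorem. \qed
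\end{parn}

\begin{parn}
\emph{Proof of Theorem \ref{thm:Russell}.} Every $\C$-automorphism of the coordinate ring $\mathcal{O}(X)$ maps the subring $\C[z,x,y]$ onto itself and multiplies $z$ by a nonzero constant \cite{ML,DMJP}. Put $R=\C[z]$, $\eps=z^{2}$ and $e=2$, and let $\Gamma$ be the group of restrictions of these automorphisms to $R[x,y]$. Its elements are $\C$-linear and satisfy the hypotheses of Proposition \ref{prop:Edges}. The formula $\varphi\mapsto\omega(\varphi^{*})^{-1}$ defines a homomorphism $\Aut(X)\rightarrow F_{\Gamma}$. An algebraic subgroup of $\Aut(X)$ acts locally finitely on $\mathcal{O}(X)$, so it lies in the kernel by Lemma \ref{lem:Alg} a).

We now lift the test automorphisms to $X$. Since $x_{Q}\equiv x$ modulo $z^{2}$ and $\Jac(\gamma_{Q})=1$, we have $\partial y_{Q}/\partial y\equiv1$. Hence $y_{Q}\equiv y+r_{Q}(x)$ modulo $z^{2}$, where $r_{Q}(x)=y_{Q}(x,0)$. The automorphism
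\[
\tilde{\gamma}_{Q}=(x_{Q},\;y_{Q}-r_{Q}(x_{Q}))
\]
is thus congruent to the identity modulo $z^{2}$. Its comorphism sends $z+x^{2}+y^{3}$ to $z+x^{2}+y^{3}+z^{2}q$ for some $q\in R[x,y]$, and so extends to $\mathcal{O}(X)$ by $t\mapsto t-q$. The same holds for its inverse, so $\tilde{\gamma}_{Q}$ lifts to an automorphism of $X$. Performing the construction over $\C[s,z]$, with $sQ$ in place of $Q$, gives an automorphism of $X\times\A^{1}$ over $\A^{1}=\mathrm{Spec}(\C[s])$. It is the identity at $s=0$ and our lift at $s=1$, so the lift lies in $\Aut^{\circ}(X)$.

Replacing $\gamma_{Q}$ by $\tilde{\gamma}_{Q}$ changes only the last vertex of \eqref{eq:walk}, so \eqref{eq:count} holds for $\tilde{\gamma}_{Q}$. By \S\ref{par:ProofFree}, the edges $E_{0}$ and $E_{Q_{c}}$, $c\in\C$, lie in pairwise distinct $\Gamma$-orbits. The images of the $\tilde{\gamma}_{Q_{c}}$ in the abelianization of $F_{\Gamma}$ are therefore linearly independent. The image of $\Aut^{\circ}(X)$ is free, being a subgroup of $F_{\Gamma}$, and so it has uncountable rank. \qed
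\end{parn}

\subsection{Proof of Proposition \ref{prop:Edges}}

\begin{parn}
By \eqref{eq:lattice}, the elements of $\langle h\rangle\cap R[x,y]$ are the $\alpha h+\beta$ with $\alpha,\beta\in R$. The partial derivatives of such an element at the origin are $0$ and $\alpha\eps^{2}$. Both lie in $\m$, so it is not a coordinate of $R[x,y]$. Since $\sigma(x)$ is a coordinate, this proves a).
\end{parn}

\begin{parn}
Suppose now that $\sigma E_{Q}=E_{Q'}$, that is, $\sigma\langle h\rangle=\langle h\rangle$ and $\sigma\langle x_{Q},h\rangle=\langle x_{Q'},h\rangle$. By \eqref{eq:lattice} and the hypothesis on $\sigma$, we can write
\[
\sigma(\eps)=u\eps,\qquad\sigma(h)=\alpha h+\beta,\qquad\sigma(x_{Q})=ax_{Q'}+bh+c,
\]
with $u\in R^{*}$ and $\alpha,\beta,a,b,c\in R$. The second formula has an analogue for $\sigma^{-1}$, which shows that $\alpha\in R^{*}$. The polynomial $\sigma(x_{Q})$ is a coordinate. By \eqref{eq:h}, its linear part in the coordinates $x_{Q'},y_{Q'}$ is $ax_{Q'}+b\eps^{2}y_{Q'}$. Hence $a\notin\m$.

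Since $x=x_{Q}-\eps Q(h)$, we obtain
\[
\sigma(x)=ax+bh+c+\eps S(h),
\]
with $S$ as in the statement. Put $p=ax+bx^{e}+c\in R[x]$. The congruence $h\equiv x^{e}$ modulo $\eps^{2}$ gives $\sigma(x)\equiv p+\eps S(x^{e})$. Applying $\sigma$ to the same congruence gives $\sigma(x)^{e}\equiv\sigma(h)\equiv\alpha x^{e}+\beta$. Combining the two, we find
\[
e\eps\,p^{e-1}S(x^{e})\equiv\alpha x^{e}+\beta-p^{e}\pmod{\eps^{2}}.
\]
The right-hand side has degree at most $e^{2}$ in $x$. As $R$ is a domain, all coefficients of $e\,p^{e-1}S(x^{e})$ in degrees greater than $e^{2}$ therefore belong to $\eps R\subset\m$.

Denote reduction modulo $\m$ by a bar. Since $e\notin\m$, the polynomial $\bar{p}^{\,e-1}\bar{S}(x^{e})$ has degree at most $e^{2}$. Since $a\notin\m$, the polynomial $\bar{p}$ is not constant. So either $\bar{S}=0$ or $e\deg\bar{S}<e^{2}$, which is b). \qed
\end{parn}

\end{document}
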